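\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\I}{\mathrm I}
\newcommand{\Gal}{\mathrm G}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}

\title[Liftable subgroups and valuations]
{Liftable subgroups and valuations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bogomolov and
Tschinkel on commuting elements in Galois groups.
\end{abstract}

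\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Setup}

Let $p$ be any prime and $K$ a field of characteristic $\neq p$ which
contains all roots of unity of $p$-power order. Write $\Gal_K$ for its
absolute Galois group, $\G=\G_K$ for the maximal pro-$p$-quotient of
$\Gal_K$, and put
$$
\G^a:=\G/[\G,\G],\qquad \G^c:=\G/[[\G,\G],\G].
$$
Subgroups of profinite groups are understood to be closed. Kummer theory
identifies $\G^a$ with $\Hom(K^*,\Z_p)$. A nonarchimedean valuation $\nu$
of $K$, with ring $\cO_\nu$ and maximal ideal $\m_\nu$, has an abelian
\emph{reduced valuation group} and an abelian \emph{inertia group}:
$$
\G^a_\nu:=\{f\in\G^a\mid f(1+\m_\nu)=0\},\qquad
\I^a_\nu:=\{f\in\G^a\mid f(\cO_\nu^*)=0\}.
$$

\subsection*{Main theorem}

\begin{Theo}\label{thm:main}
Let $F\subset\G^a$ be the image of an abelian subgroup of $\G^c$. If $F$
is not topologically cyclic then $K$ has a nontrivial nonarchimedean
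valuation $\nu$ with the following properties:

$\bullet$ $F\subset\G^a_\nu$ (and $\G^a_\nu$ is the usual decomposition
group of $\nu$ in $\G^a$ when the residue characteristic is not $p$);

$\bullet$ $F/F'$ is topologically cyclic for some subgroup
$F'\subset F\cap\I^a_\nu$.
\end{Theo}

For function fields this is the main theorem of Bogomolov and Tschinkel
\cite{BT} (see Section~\ref{sect:function-fields}); it goes back to
\cite{B1}, \cite{B2}. Their proof rests on a study of flag functions on
lattices of rank 2 and 3. Another source of valuations is the theory of
rigid elements of Ware, Jacob and Arason--Elman--Jacob \cite{W}, \cite{J},
\cite{AEJ}; for its use modulo $p$ see \cite{Ko}, \cite{EK}, \cite{E}.
Topaz combined the two methods and obtained the theorem for general fields
\cite{T1}, \cite{T2}.

The simplest earlier proof known to us is his
\cite[Theorem~2.6 and Corollary~2.7]{T4}, which is the version used in
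\cite{O}. It has three parts. After a projective change of coordinates, an
induction in several stages over integral combinations of $1,x,y$ shows
that nonrigid elements $x,y$ have proportional images
\cite[proof of Theorem~A.9]{T3}. Then \cite[Theorem~2.16]{AEJ} supplies a
valuation for each pair of elements of $F$. Finally, these valuations are
compared by the approximation theorem and merged.

We replace the first part by one short induction, replace the second by a
direct construction, and do not need the third. Besides Kummer theory and
the Steinberg relation we quote only Hensel's lemma, which is needed just
for the parenthesis in the theorem.

\subsection*{Structure of the proof}

In Section~\ref{sect:functions} we assemble all elements of $F$ into one
homomorphism $\Phi:K^*\to\Z_p^F$. The only consequence of liftability that
we use, derived in Section~\ref{sect:galois}, is that $\Phi(a)$, $\Phi(b)$
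and $\Phi(a+b)$ are collinear.

In Section~\ref{sect:geometry} we show that $\Phi(1+x)\in\{0,\Phi(x)\}$
unless $\Phi(x)$ lies on one fixed line. For a pair of functions this is
the key claim of Topaz, and the device of writing an element as a sum in
two ways comes from \cite[Proposition~4.1.2]{BT} and \cite{T1}. Our
formula
$$
(1+nd)\,\Phi(x+n)=\Phi(x)
$$
is, in other coordinates, a special case of the one in the proof of
\cite[Theorem~2.6]{T4}. The point is that this case has a direct proof in
a few lines and is already enough: after a possible inversion of $x$ the
factor $1+nd$ becomes $p$-adically as small as we like.

In Section~\ref{sect:valuations} we consider the set $S$ of those $x$ for
which $\Phi(x)$ is off the fixed line and $\Phi(1+x)=0$. We check that
$$
\{0\}\cup S\cup S\cdot S
$$
is the maximal ideal of a valuation ring. The set $S$ and the identity in
Lemma~\ref{lemm:small} are borrowed from the theory of rigid elements. The
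verification is short because $\Phi$ takes values in a vector space of
characteristic zero, so that the difficulties with 2-torsion treated in
\cite{AEJ} do not arise.

\section{Alternating functions}
\label{sect:functions}

\subsection{Definitions}

\begin{defn}
A set $F\subset\Hom(K^*,\Z_p)$ is \emph{alternating} if
\begin{equation}\label{eqn:alt}
f(x)\,g(1-x)=g(x)\,f(1-x)
\end{equation}
for all $f,g\in F$ and all $x\in K\setminus\{0,1\}$.
\end{defn}

Fix an alternating set $F$, of any cardinality, and consider the
homomorphism
$$
\Phi:K^*\to\Z_p^F\subset\Q_p^F,\qquad \Phi(x):=(f(x))_{f\in F}.
$$
Lines and linear dependence refer to the $\Q_p$-vector space $\Q_p^F$.
This space has no torsion, so $\Phi(-1)=0$.

\subsection{First properties}

\begin{lemm}\label{lemm:line}
Let $a,b\in K^*$ and $\Phi(a)\neq\Phi(b)$. Then $a\pm b\neq0$, and
$\Phi(a\pm b)$ lies on the affine line through $\Phi(a)$ and $\Phi(b)$.
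\end{lemm}

\begin{proof}
Write $a\pm b=a(1-x)$ with $x=\mp b/a$. We have
$\Phi(x)=\Phi(b)-\Phi(a)\neq0$, so $x\neq1$. By \eqref{eqn:alt}, the
vector $\Phi(1-x)$ is a multiple of $\Phi(x)$.
\end{proof}

\begin{defn}
Let $x\in K^*$ and $\Phi(x)\neq0$. We call $x$ \emph{rigid} if
$\Phi(1+x)\in\{0,\Phi(x)\}$, and \emph{loose} otherwise.
\end{defn}

If $x$ is loose then, by Lemma~\ref{lemm:line}, there is a unique
$d(x)\in\Q_p\setminus\{0,-1\}$ with
$$
(1+d(x))\,\Phi(1+x)=\Phi(x).
$$
From $\Phi(1+x^{-1})=\Phi(1+x)-\Phi(x)$ we see that $x^{-1}$ is loose as
well, and that
\begin{equation}\label{eqn:inverse}
d(x^{-1})=d(x)^{-1}.
\end{equation}

\section{Loose elements and geometry}
\label{sect:geometry}

\subsection{Three lines}

\begin{lemm}\label{lemm:translate}
Let $x,y$ be loose elements such that $\Phi(x),\Phi(y)$ are linearly
independent, and put $d=d(x)$. Then for every integer $n\ge1$ one has
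$x+n\neq0$ and
\begin{equation}\label{eqn:translate}
(1+nd)\,\Phi(x+n)=\Phi(x).
\end{equation}
\end{lemm}

\begin{proof}
Put $e=d(y)$. In the plane of vectors $\alpha\Phi(x)+\beta\Phi(y)$
consider the lines
$$
\begin{array}{ll}
A_n: & (1+nd)\,\alpha+\beta=1,\\
B_n: & (1+nd)\,\alpha+(1+e)\,\beta=1,\\
C:   & d\alpha-e\beta=0.
\end{array}
$$
The equation of $C$ is the difference of those of $A_{n+1}$ and $B_n$.
Hence a point on two of the lines $A_{n+1},B_n,C$ is also on the third.

We prove the lemma by induction on $n$, together with the statement
\begin{equation}\label{eqn:C}
x+y+n\neq0\quad\text{and}\quad\Phi(x+y+n)\in C\setminus\{0\}.
\end{equation}
For $n=1$, equation \eqref{eqn:translate} is the definition of $d$.
Lemma~\ref{lemm:line}, applied to $(x+1)+y=x+(y+1)$, places $\Phi(x+y+1)$
on $A_1$ and on $B_0$. This gives \eqref{eqn:C}.

Assume both statements for $n$, and put $z=x+y+n+1$. We apply
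Lemma~\ref{lemm:line} four times.

$\bullet$ From $z=(x+y+n)+1$ we get $z\neq0$ and $\Phi(z)\in C$.

$\bullet$ From $z=(x+n)+(y+1)$ we get $\Phi(z)\in B_n$. Thus $\Phi(z)\neq0$,
which is \eqref{eqn:C} for $n+1$, and $\Phi(z)\in A_{n+1}$.

$\bullet$ The point $\Phi(y)$ is on $A_{n+1}$ but not on $C$, so it differs
from $\Phi(z)$. From $x+n+1=z-y$ we get $x+n+1\neq0$ and
$\Phi(x+n+1)\in A_{n+1}$.

$\bullet$ From $x+n+1=(x+n)+1$ we get that $\Phi(x+n+1)$ is on the axis
$\beta=0$.

\noindent
The last two facts give \eqref{eqn:translate} for $n+1$.
\end{proof}

\subsection{Integrality}

\begin{prop}\label{prop:loose}
If $x$ and $y$ are loose then $\Phi(x)$ and $\Phi(y)$ are proportional.
\end{prop}

\begin{proof}
Suppose they are not. By \eqref{eqn:inverse}, replacing $x$ by $x^{-1}$ if
necessary, we may assume that $d=d(x)$ satisfies $d^{-1}\in\Z_p$. Let $n$
run through a sequence of positive integers converging to $-d^{-1}$ in
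$\Z_p$. Then $1+nd\to0$, while the coordinates of $\Phi(x+n)$ stay in
$\Z_p$. By \eqref{eqn:translate}, every coordinate of $\Phi(x)$ is zero.
This is impossible for a loose element.
\end{proof}

\begin{rem}
As in \cite[Section~4.1]{BT}, values in $\Q_p$ would not do. Embed the
rational function field $\Q(x,y)$ into $\Q_p$ and put
$\Phi(a)=(\partial_xa/a,\,\partial_ya/a)$. Then \eqref{eqn:alt} holds and
every nonconstant $a$ is loose, with $d(a)=1/a$, although $\Phi(x)$ and
$\Phi(y)$ are independent. Here \eqref{eqn:translate} is the formula for
the logarithmic derivative of $x+n$.
\end{rem}

\section{Galois theory}
\label{sect:galois}

The material of this section is standard (compare \cite{BT}, \cite{T2}).

\subsection{Kummer characters}

Choose compatible primitive roots of unity $\zeta_q\in K$, where $q$ runs
through the powers of $p$. For a given $q$ and $a\in K^*$ define
$\chi_a:\Gal_K\to\Z/q$ by
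$$
\sigma(\sqrt[q]{a})=\zeta_q^{\chi_a(\sigma)}\sqrt[q]{a}.
$$
Under the Kummer isomorphism $\G^a=\Hom(K^*,\Z_p)$, with the topology of
pointwise convergence on the right, the image $f$ of $\sigma\in\Gal_K$
satisfies $f(a)\equiv\chi_a(\sigma)\pmod q$. The Steinberg relation
(\cite{Ta}, \cite[Proposition~4.6.1]{GS}) states that
\begin{equation}\label{eqn:steinberg}
\chi_x\cup\chi_{1-x}=0\in H^2(\Gal_K,\Z/q)
\qquad\text{for all } x\in K\setminus\{0,1\}.
\end{equation}

\subsection{Commutators}

\begin{prop}\label{prop:galois}
The image in $\G^a$ of an abelian subgroup of $\G^c$ is alternating.
\end{prop}

\begin{proof}
Fix $q$ and $x\neq0,1$. By \eqref{eqn:steinberg}, there is a continuous
map $c:\Gal_K\to\Z/q$ with
$$
c(\sigma\tau)=c(\sigma)+c(\tau)+\chi_x(\sigma)\chi_{1-x}(\tau)
$$
for all $\sigma,\tau$. In other words,
$$
\sigma\mapsto
\begin{pmatrix}
1&\chi_x(\sigma)&c(\sigma)\\ 0&1&\chi_{1-x}(\sigma)\\ 0&0&1
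\end{pmatrix}
$$
is a continuous homomorphism to a finite $p$-group with central
commutators. It therefore factors through $\G^c$.

Let $f,g\in\G^a$ be the images of elements $\sigma,\tau\in\Gal_K$ which
commute in $\G^c$. Then $c(\sigma\tau)=c(\tau\sigma)$, that is,
$$
\chi_x(\sigma)\chi_{1-x}(\tau)=\chi_x(\tau)\chi_{1-x}(\sigma).
$$
So \eqref{eqn:alt} holds modulo every $q$.
\end{proof}

\section{Valuations}
\label{sect:valuations}

\subsection{Notations}

We return to an alternating set $F$ and its map $\Phi$. Let $x_0$ be a
loose element; if there is none, put $x_0=1$. Define subgroups of $K^*$:
$$
T:=\Ker(\Phi)\ \subset\ H:=\{x\in K^*\mid\Phi(x)\in\Q_p\cdot\Phi(x_0)\}.
$$
We have $-1\in T$ and $0\notin T$. The set of \emph{small} elements is
$$
S:=\{x\in K^*\setminus H\mid 1+x\in T\}.
$$
For $x,a,b\in K^*$ the following hold:
\begin{itemize}
\item[(H1)] if $x\notin H$ then $x^2\notin H$;
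\item[(H2)] if $b/a\notin H$ then $a\pm b\neq0$ and
$\Phi(a\pm b)\in\{\Phi(a),\Phi(b)\}$;
\item[(H3)] if $x\notin H$ then $x\in S$ or $x^{-1}\in S$.
\end{itemize}
Indeed, (H1) is clear. By Proposition~\ref{prop:loose}, all elements of
$K^*\setminus H$ are rigid, and (H2) is the rigidity of $\pm b/a$. For
(H3), note that $\Phi(1+x)=\Phi(x)$ means $\Phi(1+x^{-1})=0$.

\subsection{The ideal}

\begin{lemm}\label{lemm:small}
If $s,t\in S$ then $-s\in S$ and $1+st\in T$.
\end{lemm}

\begin{proof}
Apply (H2) to the two decompositions
$$
1-st=(1+s)-s(1+t)=(1+t)-t(1+s).
$$
We find that $1-st\neq0$ and
$\Phi(1-st)\in\{0,\Phi(s)\}\cap\{0,\Phi(t)\}$. Suppose that this vector is
nonzero, so that it equals both $\Phi(s)$ and $\Phi(t)$. Then
$\Phi(st)=2\Phi(s)$ and $st\notin H$. Now (H2) gives
$\Phi(1-st)\in\{0,2\Phi(s)\}$, which is absurd.

Thus $1-st\in T$ for all $s,t\in S$. In particular
$1-s=(1-s^2)/(1+s)\in T$, so $-s\in S$. Replacing $s$ by $-s$ we get
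$1+st\in T$.
\end{proof}

Put
$$
\m:=\{0\}\cup S\cup\{st\mid s,t\in S\}.
$$

\begin{lemm}\label{lemm:ideal}
One has $-\m=\m$, $\ 1+\m\subset T$ and $\m\cdot\m\subset\m$. Moreover,
$1\notin\m$.
\end{lemm}

\begin{proof}
The first two claims follow from Lemma~\ref{lemm:small}, and they imply
the last, since $0\notin T$. For the third it suffices to show that
$rst\in\m$ for $r,s,t\in S$. By (H1),
$$
(rs)(rt)(st)^{-1}=r^2\notin H.
$$
So one of $rs,rt,st$ is outside $H$, and it is small by
Lemma~\ref{lemm:small}. Hence $rst$ is a product of two small elements.
\end{proof}

\subsection{The ring}

Put
$$
\cO:=\{a\in K\mid a\m\subset\m\}.
$$
This set is closed under multiplication and contains $\m$ and $\pm1$.

\begin{lemm}\label{lemm:dichotomy}
For $a\in K^*$ one has $a\notin\cO$ if and only if $a^{-1}\in\m$.
\end{lemm}

\begin{proof}
If $a^{-1}\in\m$ then $a\notin\cO$, because $1\notin\m$. Conversely, let
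$a\notin\cO$; in particular $a\notin S$. If $a\notin H$ then $a^{-1}\in S$,
by (H3). Let $a\in H$. There is an $s\in S$ with $as\notin\m$, since
$aS\subset\m$ would imply $a\m\subset\m$. As $as\notin H$, (H3) gives
$(as)^{-1}\in S$. Thus $a^{-1}=s\cdot(as)^{-1}\in\m$.
\end{proof}

\begin{lemm}\label{lemm:plus}
If $a\in\cO$ then $1+a\in\cO$.
\end{lemm}

\begin{proof}
Otherwise $1+a\neq0$ and, by Lemma~\ref{lemm:dichotomy}, $(1+a)^{-1}=st$
with $s\in S$ and $t\in S\cup\{1\}$. We have $1-s\notin\m$, because
$1-(1-s)\notin T$. Therefore $(1-s)^{-1}\in\cO$ and $as/(1-s)\in\m$. By
Lemma~\ref{lemm:ideal},
$$
1-t^{-1}=1-(1+a)s=(1-s)\Bigl(1-\frac{as}{1-s}\Bigr)\in T.
$$
But the left side is $0$ if $t=1$, and its image under $\Phi$ is
$-\Phi(t)\neq0$ if $t\in S$.
\end{proof}

\begin{prop}\label{prop:ring}
The set $\cO$ is a valuation ring of $K$ with maximal ideal $\m$. It
satisfies $1+\m\subset T$ and $\cO^*\subset H$.
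\end{prop}

\begin{proof}
By Lemma~\ref{lemm:dichotomy}, $\cO$ contains $x$ or $x^{-1}$ for every
$x\in K^*$. Given nonzero $a,b\in\cO$ we may thus assume that $b/a\in\cO$,
and then $a+b=a(1+b/a)\in\cO$ by Lemma~\ref{lemm:plus}. So $\cO$ is a
valuation ring. By Lemma~\ref{lemm:dichotomy} again, its nonunits are the
elements of $\m$. The first inclusion is in Lemma~\ref{lemm:ideal}, and
the second follows from (H3), since $S\subset\m$.
\end{proof}

\subsection{Decomposition and inertia groups}

\begin{lemm}\label{lemm:decomposition}
Let $(K',\nu')$ be an extension of a valued field $(K,\nu)$ with the same
value group and residue field, for example the completion or the
henselization. Then the image of $\G^a_{K'}\to\G^a_K$ contains $\G^a_\nu$.
It equals $\G^a_\nu$ if $K'$ is henselian with residue characteristic
$\neq p$.
\end{lemm}

\begin{proof}
The map in question restricts homomorphisms from $K'^*$ to $K^*$. The
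natural map
$$
K^*/(1+\m_\nu)\to K'^*/(1+\m_{\nu'})
$$
is bijective, both groups being extensions of the value group by the
multiplicative group of the residue field. So every $f\in\G^a_\nu$ extends
to $K'^*$. Under the last assumption, Hensel's lemma shows that
$1+\m_{\nu'}$ is $p$-divisible, so that all homomorphisms to $\Z_p$ vanish
on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:galois}, $F$ is alternating. Let $\nu$ be the
valuation given by Proposition~\ref{prop:ring}. The inclusion
$1+\m\subset T$ says that $F\subset\G^a_\nu$. The decomposition group is
the image of the Galois group of the henselization, so the statement in
parentheses follows from Lemma~\ref{lemm:decomposition}. Put
$$
F':=\{f\in F\mid f(x_0)=0\}.
$$
Every $f\in F'$ vanishes on $H$, hence on $\cO^*$. Thus
$F'\subset\I^a_\nu$. Evaluation at $x_0$ identifies $F/F'$ with a closed
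subgroup of $\Z_p$, which is topologically cyclic. Since $F$ itself is not
topologically cyclic, $F'\neq0$, and $\nu$ is nontrivial.
\end{proof}

\subsection{Function fields}
\label{sect:function-fields}

In \cite{BT} one starts with a function field $k(X)$, and $\G$ is the
maximal pro-$p$-quotient of $\Ker(\Gal_{k(X)}\to\Gal_k)$. This kernel is
$\Gal_K$ for the compositum $K=k(X)\,k^{\rm sep}$, so
Theorem~\ref{thm:main} applies. Of the assumptions made there on $k$ we
need only that its characteristic is not $p$.

Since $K/k(X)$ is algebraic, $\nu$ restricts to a nontrivial valuation
$\nu_0$ of $k(X)$. Viewed as functions on $k(X)^*$, the elements of $F$
vanish on $1+\m_{\nu_0}$, and those of $F'$ factor through $\nu_0$. These
are the two conclusions in the form stated in \cite{BT}. The standard
valuation group is defined there through the completion, and it contains
$F$ by Lemma~\ref{lemm:decomposition}: take for $K'$ the compositum of
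$k^{\rm sep}$ and the completion of $k(X)$, inside the completion of $K$.
If $k$ contains the roots of unity of $p$-power order, one can also apply
Theorem~\ref{thm:main} directly to $K=k(X)$.

\end{document}
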